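\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Or}{{\rm O}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}{\par\noindent{\bf Proof}\par\nobreak}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Lifetimes of impurity states for potentials of finite range\\
in crossed magnetic and electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar electron in crossed magnetic and electric fields interacts with an arbitrary bounded
potential of compact support. We prove that its spectrum is purely absolutely continuous for all
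but countably many values of the electric field $\mu$. The lifetime $\tau$ of each nondegenerate
impurity level satisfies $\mu^2\log\tau\to\Delta^2$ as $\mu\to0$ outside a very thin set of
fields, where $\Delta$ is the distance to a Landau level, generically the nearest one. The
exceptional set cannot be removed in general. For radial potentials it is absent, and we obtain
the asymptotics of $\tau$ itself.
\end{abstract}
\vspace{3mm}
PACS numbers: 03.65.-w, 73.43.-f

\section{Introduction}

In a two dimensional electron gas in a magnetic field, impurities bind electrons at energies
between the Landau levels. How long these states survive in an electric field is a basic question
for transport in the quantum Hall regime.

Let a magnetic field $B$ be perpendicular to the plane $(x,y)$, let an electric field $E$ point
along $x$, and let $V(x,y)$ be the potential of one impurity. Far from the impurity the electron
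drifts along $y$ with speed $E/B$. Classically, even a hard disk can trap it for ever if $E$ is
small \cite{BHHP}. Quantum mechanically, the spectrum fills the real line as soon as $E\neq0$, and
an impurity state can tunnel into the drifting states of every Landau level.

For the point interaction of Prange \cite{Pr}, Gyger and Martin \cite{GM} showed that all impurity
states decay. They found lifetimes of order
$\exp\big(\frac{|B|}{|e|\hbar}(\Delta/E)^2\big)$, with $\Delta$ the distance to the nearest Landau
level (see \cite{HvL,KKP} for further work on point scatterers). They conjectured that the
lifetimes are finite and Gaussian long for general short range potentials of either sign.
Ferrari and Kova\v r\'\i k \cite{FK1,FK2} treated potentials that are analytic and of Gaussian
decay in $x$, and compactly supported in $y$. Theorem 5.2 of \cite{FK2} bounds the lifetimes from
below by $C\exp(cE^{-2+\delta})$ for every $\delta>0$. It does not identify the exponent, and it
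leaves open whether the lifetimes are finite.

Finiteness means that there is no embedded eigenvalue. Dimassi and Petkov \cite{DP} conjectured
that there never is one. This is known when the impurity force nowhere compensates the electric
force \cite{DP}, and when the support of $V$ is narrow in the $y$ direction, the admissible width
depending on bounds on $V$ and $\partial_xV$ \cite{DKP}. However, Duong and Quyet \cite{DQ} have
just constructed, for each value of $E$, a smooth compactly supported potential with an embedded
eigenvalue. (As they explain, this also contradicts a general absence theorem stated by Adachi and
Tsujii.) Their potential depends on $E$, so the question of \cite{GM}, which concerns a fixed
impurity, remains.

Here we treat that question for an arbitrary real bounded $V$ of compact support, with no
assumption on its sign, size or regularity. The results are as follows.
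\begin{enumerate}
\item There is no eigenvalue if the impurity is shorter, along $y$, than the drift during one
cyclotron period. For every $V$, eigenvalues occur for at most countably many $E$
(Theorem \ref{T1}).
\item Every nondegenerate impurity level obeys the Gaussian law, with $\Delta$ equal to its
distance to some Landau level. The lower bound on the lifetime holds for all weak fields, and the
matching upper bound holds outside a very thin set (Theorem \ref{T2}).
\item Generically this Landau level is the nearest one. There are potentials for which the
exceptional fields do occur (Theorem \ref{T3}).
\item For radial $V$ there are no exceptional weak fields, so the conjecture of \cite{GM} holds as
stated for all nondegenerate levels. We also extend the formula of \cite{GM} for the prefactor
(Theorem \ref{T4}).
\end{enumerate}

As in \cite{GM}, the width of a resonance is a sum of squared amplitudes, one for each Landau
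level. For an extended impurity these amplitudes are oscillatory integrals, which may vanish. We
continue them to complex fields, an idea familiar from the pure Stark effect \cite{Stark}. After
removal of a Gaussian factor they are of exponential type in $1/E$ in a sector wider than a half
plane. Such a function either vanishes identically or is rarely very small, and Theorem \ref{T1}
shows that the amplitudes cannot all vanish identically.

\section{The Model}

We use the units of \cite{GM}, in which the magnetic length and the cyclotron energy equal one, and
denote the electric field by $\mu>0$. The Hamiltonian is $H_L-\mu x+V$, with
$H_L=\frac12p_x^2+\frac12(p_y-x)^2$. Since
$\e^{i\mu y}(H_L-\mu x)\e^{-i\mu y}=H_L-\mu p_y+\mu^2/2$, we may study instead
\begin{equation}
H=H^0+V,\qquad H^0=H_L-\mu p_y .
\end{equation}
The potential is real, bounded and supported in a disk $\Lambda=\{x^2+y^2<r_0^2\}$, whose
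characteristic function is $\chi$. The letters $C,c$ denote positive constants that may change from
line to line. A quantity is called Gaussian small if it is $\Or(\e^{-c/|\mu|^2})$.

Let $u_n(x)=(\sqrt\pi\,2^nn!)^{-1/2}\e^{-x^2/2}H_n(x)$ be the Hermite functions. The unitary
transformation
\begin{equation}
\hat f_n(k)=\frac1{\sqrt{2\pi}}\int\dd x\,\dd y\;\e^{-iky}u_n(x-k)f(x,y),
\qquad n\geq0,\ k\in\R,
\end{equation}
turns $H^0-z$ into multiplication by $\mu(k_n-k)$, where
\begin{equation}
k_n=k_n(z,\mu)=\frac{n+\frac12-z}{\mu}.
\end{equation}
In particular $H^0$ has no eigenvalues. For $f\in L^2(\Lambda)$ the functions $\hat f_n$ are
entire, and so are the rank one operators
\[
N_n(k)f=\frac{1}{\sqrt{2\pi}}\,\hat f_n(k)\,\chi\,\e^{iky}u_n(x-k).
\]
In each region $\Sigma_b=\{|\Im k|\le b+|\Re k|\tan\frac\pi5\}$ one has (appendix A)
\begin{equation}
|\e^{\pm iky}u_n(x-k)|\le C_b\,6^n\,\e^{-|k|^2/20},\qquad (x,y)\in\Lambda .
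\label{herm}
\end{equation}

We need several continuations of the free resolvent. They take values in the space $\mathcal B$ of
bounded operators from $L^2(\Lambda)$ to $L^\infty(\Lambda)$, which are Hilbert--Schmidt on
$L^2(\Lambda)$. Put $G(z)=\chi(H_L-z)^{-1}\chi$ and
\[
S^\up=\{0<|\mu|<\mu_0,\ -\tfrac\pi8<\arg\mu<\tfrac{9\pi}8\},\qquad
S^\dn=\{\bar\mu:\mu\in S^\up\}.
\]
The next lemma is proved in appendix A.

\begin{lemma}\label{L1}
(i) The operators $\chi(H^0-z)^{-1}\chi$, for $\pm\Im z>0$ and $\mu>0$, extend to holomorphic
functions $G^\pm(z,\mu)\in\mathcal B$ on $\C\times\{|\Im\mu|<\frac12\Re\mu\}$. With
$G^P=\frac12(G^++G^-)$ one has
\begin{equation}
G^\pm=G^P\pm\frac{i\pi}\mu\sum_nN_n(k_n),\qquad\mu>0 .
\label{jump}
\end{equation}
(ii) Let $\epsilon\in\R$ not be a Landau level, and set $\Delta_n=n+\frac12-\epsilon$ and
$\sigma_n={\rm sign}\,\Delta_n$. There are a disk $U$ centered at $\epsilon$, a number $\mu_0>0$,
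and holomorphic functions $G^{\up,\dn}(z,\mu)\in\mathcal B$ on $U\times S^{\up,\dn}$ with the
following properties, uniformly for $z\in U$. One has $G^{\up,\dn}=G(z)+\Or(\mu)$, the difference
$G^\up-G^\dn$ is Gaussian small on $S^\up\cap S^\dn$, and
\begin{equation}
G^\up=G^P+\frac{i\pi}\mu\sum_n\sigma_nN_n(k_n),\qquad0<\mu<\mu_0 .
\label{jump2}
\end{equation}
The sums in (\ref{jump}) and (\ref{jump2}) are Gaussian small.
\end{lemma}

For real $z$ and $\mu$ the principal value $G^P$ is self-adjoint. For $\pm\Im z>0$ the resolvent
equation gives
\begin{equation}
\chi(H-z)^{-1}\chi=G^\pm(1+VG^\pm)^{-1}.
\label{res}
\end{equation}
The right hand side is meromorphic in $z\in\C$ for every choice of $\Lambda$, so $H$ has no singular
continuous spectrum. The resonances are the zeros of the holomorphic function
\[
d(z,\mu)={\det}_2\big(1+VG^+(z,\mu)\big).
\]
They do not depend on $\Lambda$, because a null vector of $1+VG^+$ vanishes wherever $V$ does.

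\section{Embedded eigenvalues}

We first identify the eigenvalues with the real resonances.

\begin{lemma}\label{L2}
Let $\lambda\in\R$ and $\mu>0$. The map $\psi\mapsto f=-V\psi$ is a bijection from
$\ker(H-\lambda)$ onto $\ker(1+VG^+(\lambda,\mu))$, and $\hat f_n(k_n)=0$ for all $n$. The vector
$\psi$ lies in the domains of $p_y$ and $H_L$, and depends continuously in $L^2$ on
$(\lambda,\mu,f)$. The eigenvalues of $H$ are bounded below, uniformly for $\mu$ in compact subsets
of $(0,\infty)$.
\end{lemma}

\begin{pf}
If $\psi\in L^2$ and $(H^0-\lambda)\psi=f\in L^2(\Lambda)$, then
$(H^0-\lambda-i\eta)^{-1}f\to\psi$ as $\eta\to0^+$, since $H^0$ has no eigenvalues. Hence
$\chi\psi=G^+f$. This shows that the map is well defined, and it is clearly injective.

Conversely let $f=-VG^+f$. Then $\langle f,G^+f\rangle$ is real, and (\ref{jump}) gives
$\sum_n|\hat f_n(k_n)|^2=0$. Define $\psi$ by $\hat\psi_n(k)=\hat f_n(k)/\mu(k_n-k)$. On the disk
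$|k-k_n|\le\frac14(1+|k_n|)$, which lies in $\Sigma_1$, we estimate this entire function by the
maximum principle and (\ref{herm}). Outside the disk, $1+|k|+|k_n|\le9|k-k_n|$. Thus for real $k$
\begin{equation}
|\hat\psi_n(k)|\le\frac C\mu\left(\frac{|\hat f_n(k)|}{1+|k|+|k_n|}
+6^n\e^{-c(k^2+k_n^2)}\|f\|\right).
\label{dom}
\end{equation}
So $\psi$ and $p_y\psi$ are in $L^2$ and $(H^0-\lambda)\psi=f$, whence also $H_L\psi\in L^2$. By the
first paragraph, $f=-V\psi$. Continuity follows from (\ref{dom}) by dominated convergence, with
majorants that converge in $L^2$. Finally, as $\lambda\to-\infty$, (\ref{dom}) gives
$\|\psi\|\le{\rm o}(1)\|V\psi\|$, which forces $\psi=0$.
\end{pf}

\begin{theorem}\label{T1}
Let the support of $V$ lie in a strip $y_1\le y\le y_1+L$.

\noindent(i) If $2\pi\mu>L$, then $H$ has no eigenvalues.

\noindent(ii) The set $Z$ of pairs $(\mu,\lambda)$ such that $\lambda$ is an eigenvalue of $H$ has
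no accumulation point in $(0,\infty)\times\R$. In particular $H$ is purely absolutely continuous
for all but countably many $\mu$.
\end{theorem}

\begin{pf}
(i) Translate the strip to $|y|\le L/2$, enlarging $\Lambda$ if necessary. Let $H\psi=\lambda\psi$
and $f=-V\psi$, and let a tilde denote the Fourier transform in $y$. For almost every real $k$,
\begin{equation}
-\partial_x^2\tilde\psi+\big((x-k)^2-2\mu k-2\lambda\big)\tilde\psi=2\tilde f .
\label{ode}
\end{equation}
For complex $k$ and $x\le r_0$ we look for a solution of the homogeneous equation in the form
\[
v(x,k)=\exp\Big(-\int_x^{r_0}\dd s\,\big(k-s-\mu+q(s,k)\big)\Big).
\]
This requires
\[
\partial_xq=-2(k-x-\mu)q-q^2+1-2\mu x-\mu^2-2\lambda .
\]
At a point where $|q|=\mu+1$ we have
\[
\partial_x|q|\le-2(\mu+1)(\Re k-x-\mu)+(\mu+1)^2+2\mu|x|+|1-\mu^2-2\lambda| .
\]
If $K$ is large, this is negative for all $x\le r_0$ and $\Re k>K$. The solution with $q(-N,k)=0$
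therefore exists on $[-N,r_0]$, is holomorphic in $\Re k>K$, and satisfies $|q|\le\mu+1$. By the
theorems of Montel and Ascoli, a subsequence converges as $N\to\infty$ to a solution on
$(-\infty,r_0]$ with the same properties. For $K$ large the resulting $v$ satisfies $|v|\le1$, and
it has Gaussian decay as $x\to-\infty$.

The function $F(k)=\int\dd x\,\tilde f(x,k)v(x,k)$ is then holomorphic in $\Re k>K$, and
\[
|F(k)|\le C\e^{L|\Im k|/2}.
\]
For $k=k_n>K$ the solution $v$ is a multiple of $u_n(x-k_n)$, so $F(k_n)=0$ by Lemma \ref{L2}.
Carlson's theorem \cite{Ti} states that a function holomorphic in $\Re s\ge0$, which is
$\Or(\e^{b|s|})$ with $b<\pi$ and vanishes at $s=0,1,2,\ldots$, is zero. The $k_n$ have spacing
$1/\mu$ and $L/2\mu<\pi$. Hence $F=0$.

The parabolic cylinder function $v_*(x,k)=D_{\mu k+\lambda-1/2}(\sqrt2(k-x))$ is a nonzero solution
of the homogeneous equation that decays at $-\infty$ and is entire in $k$. For $k>K$ it is a
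multiple of $v$. By analyticity, $\int\dd x\,\tilde fv_*=0$ for all $k$. Now the Wronskian of
$\tilde\psi$ and $v_*$ vanishes for $x<-r_0$, where both are square integrable solutions. By
(\ref{ode}) it then vanishes for $x>r_0$ too. But $v_*$ is not square integrable at $+\infty$ unless
$k$ is one of the $k_n$. So $\psi=0$ in the half plane $x>r_0$, and $\psi=0$ everywhere by unique
continuation.

(ii) By Lemma \ref{L2}, $Z$ is the set of real zeros of $d$. Let $Z'\subset Z$ be the closed set of
its accumulation points, and suppose that $(\mu_1,\lambda_1)\in Z'$. Since
$d(\cdot,\mu_1)\not\equiv0$, the complex zeros of $d$ near this point are given by finitely many
convergent Puiseux series. One of them passes through infinitely many points of $Z$ tending to
$(\mu_1,\lambda_1)$. We write it as
\[
\mu(t)=\mu_1\pm t^p,\qquad\lambda(t)=\lambda_1+\sum_{i\geq1}l_it^i ,
\]
with $\lambda(t)$ real along a sequence $t\to0^+$. Then all the $l_i$ are real, and the curve lies in
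$Z$ for all small real $t$. Replacing $t^2$ by $t$ as often as possible, we may assume that the
integer $p$ and the function $\lambda(t)$ are not both even.

Along the curve, a Schur complement reduces $\ker(1+VG^+)$ to the kernel of an analytic square
matrix whose determinant vanishes identically. Such a matrix has an analytic null vector, which is
nonzero at $t=0$ after division by a power of $t$. Lemma \ref{L2} thus provides normalized
eigenvectors $\psi_t$ that are continuous in $t$. If $p$ were even, $\psi_t$ and $\psi_{-t}$ would be
nonorthogonal eigenvectors of the same self-adjoint operator, and $\lambda(t)$ would be even. So $p$
is odd. The curve is therefore the graph of a continuous function of $\mu$, defined on both sides of
$\mu_1$, and it is contained in $Z'$.

Letting $s\to t\neq0$ in the identity
\[
(\lambda(s)-\lambda(t))\langle\psi_s,\psi_t\rangle
=-(\mu(s)-\mu(t))\langle\psi_s,p_y\psi_t\rangle
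\]
gives $\dd\lambda/\dd\mu=-\langle\psi_t,p_y\psi_t\rangle$. Hence the quantity
$J(\mu,\lambda)=(\lambda+\|V\|_\infty)/\mu$ decreases along the graph:
\[
\frac{\dd J}{\dd\mu}=-\frac1{\mu^2}\langle\psi_t,(H_L+V+\|V\|_\infty)\psi_t\rangle<0 .
\]
Consider the points of $Z'$ with $\mu\ge\mu_1$ and $J\le J(\mu_1,\lambda_1)$. On this set $\mu$ is
bounded by part (i), $\lambda$ is bounded above by the condition on $J$, and $\lambda$ is bounded
below by Lemma \ref{L2}. The set is thus compact and has a point with maximal $\mu$. The graph
through that point continues to larger $\mu$ within the set, a contradiction.
\end{pf}

The orthogonality argument is the one used in Rellich's perturbation theory. The continuation of a
real analytic arc through its singular points is borrowed from global bifurcation theory \cite{BT}.

\section{Weak electric field asymptotics}

From now on $\epsilon$ is a nondegenerate eigenvalue of $H_L+V$ that is not a Landau level, and
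$\psi$ is its normalized eigenvector. Since $V$ is relatively compact, $\epsilon$ is isolated. We
first construct a scalar function that plays the role of the function $g$ of \cite{GM}. Set
\[
a=\|\chi\psi\|^{-2},\qquad\phi=\sqrt a\,\chi\psi,\qquad W=V+|\phi\rangle\langle\phi| .
\]
Then $G(\epsilon)V\phi=-\phi$, and $V\phi$ spans the kernel of $1+VG(\epsilon)$.

The operator $1+WG(\epsilon)$ is invertible. Indeed, if it annihilates $f$, the scalar product with
$\phi$ gives $\langle\phi,G(\epsilon)f\rangle=0$. So $f$ is a multiple of $V\phi$, and the same
relation shows that this multiple is zero. For operators $X$ close to $G(\epsilon)$ we can thus define
\[
f[X]=(1+WX)^{-1}\phi,\qquad g[X]=\langle\phi,Xf[X]\rangle-1 .
\]
Direct calculation gives
\begin{align}
(1+VX)f[X]&=-g[X]\,\phi,\label{id1}\\
g[X]-g[Y]&=\langle f[Y^*],(X-Y)f[X]\rangle .\label{id2}
\end{align}
Every null vector of $1+VX$ is a multiple of $f[X]$, and a nonzero one exists exactly when $g[X]=0$.
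At zero field $f[G(\epsilon)]=-V\phi$ and $g[G(\epsilon)]=0$. By (\ref{id2}), the derivative of
$g[G(z)]$ at $\epsilon$ is $\|(H_L-\epsilon)^{-1}V\phi\|^2=a$.

Let $\#$ stand for $+$, $-$ or $P$ when $\mu>0$, and for $\up$ or $\dn$ when $\mu\in S^{\up,\dn}$.
Write $g^\#=g[G^\#(z,\mu)]$. In all five cases $G^\#=G(z)+\Or(\mu)$. We shrink $U$ and $\mu_0$ so that
$g^\#$ is holomorphic near $\overline U$, is bounded away from zero on $\partial U$, and has a single
zero in $U$. This zero satisfies
\[
z^\#(\mu)=\epsilon+\Or(\mu),
\]
and $\partial_zg^\#=a+\Or(\mu)$ when $z-\epsilon=\Or(\mu)$. The zero $z^P$ is real, $z^-=\overline{z^+}$,
and $z^\up$ is holomorphic in $S^\up$. The zero $z^+$ is the resonance issued from $\epsilon$. Its width
and lifetime are
\[
\Gamma(\mu)=-2\Im z^+(\mu)\geq0,\qquad\tau(\mu)=1/\Gamma(\mu).
\]
Finally we introduce the vectors and amplitudes
\[
f^\#=f[G^\#(z^\#,\mu)],\qquad\alpha^\#_n(\mu)=\hat f^\#_n\big(k_n(z^\#,\mu)\big).
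\]
The point of the next proposition is that its errors are relative, however small the width may be.

\begin{proposition}\label{P1}
As $\mu\to0^+$, the differences $z^+-z^P$ and $z^\up-z^P$ are Gaussian small, and
\begin{equation}
\Gamma(\mu)=\frac{2\pi}{a\mu}\sum_{n=0}^\infty|\alpha_n^\#(\mu)|^2\,(1+\Or(\mu))
\qquad\text{for }\#=P\text{ and }\#=\,\up .
\label{width}
\end{equation}
\end{proposition}

\begin{pf}
Define $T(z):L^2(\Lambda)\to\ell^2$ by $(T(z)f)_n=\hat f_n(k_n)$. By (\ref{herm}) and Cauchy's estimate,
$T$ and $\partial_zT$ are Gaussian small near $\epsilon$. Let $\#$ be $+$ or $\up$, and evaluate all
operators at $z=z^P$. Then (\ref{jump}) and (\ref{jump2}) read
\[
G^\#-G^P=\frac{i\pi}\mu T^*\sigma^\#T,\qquad\sigma^+=1,\quad\sigma^\up={\rm diag}(\sigma_n).
\]
Since $Tf^P=\alpha^P$,
\begin{equation}
f[G^\#]-f^P=-(1+WG^\#)^{-1}W(G^\#-G^P)f^P=\Or(\e^{-c/\mu^2})\|\alpha^P\| .
\label{df}
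\end{equation}
Now (\ref{id2}) with $Y=G^P$ gives
\[
g^\#(z^P,\mu)=\frac{i\pi}\mu\Big(\langle\alpha^P,\sigma^\#\alpha^P\rangle
+\Or(\e^{-c/\mu^2})\|\alpha^P\|^2\Big),
\]
and $z^\#-z^P=-g^\#(z^P,\mu)/(a+\Or(\mu))$. The imaginary part of this relation for $z^+$ is
(\ref{width}) with $\alpha^P$. In both cases we also get
$|z^\#-z^P|\le C\|\alpha^P\|^2/\mu=\Or(\e^{-c/\mu^2})\|\alpha^P\|$. Together with (\ref{df}) this yields
$\|\alpha^\up-\alpha^P\|=\Or(\e^{-c/\mu^2})\|\alpha^P\|$, which completes the proof.
\end{pf}

With $k=k_n(z^\#,\mu)=\Delta_n/\mu+\Or(1)$, the amplitudes are explicitly
\begin{equation}
\alpha_n^\#=\frac{\e^{-k^2/2}\,I_n^\#}{(2\pi^{3/2}2^nn!)^{1/2}},\qquad
I_n^\#=\int_\Lambda\dd x\,\dd y\;\e^{k(x-iy)-x^2/2}H_n(x-k)f^\# .
\label{amp}
\end{equation}
The reduced amplitudes $A_n^\#(\mu)=\e^{\Delta_n^2/2\mu^2}\alpha_n^\#(\mu)$ therefore satisfy
\begin{equation}
|A_n^\#(\mu)|\le\e^{C/|\mu|},
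\label{type}
\end{equation}
with $C$ depending on $n$. Moreover $A_n^\up$ is holomorphic in $S^\up$. Because this sector is wider
than a half plane, the upper bound implies a lower bound (proof in appendix B).

\begin{lemma}\label{L3}
Let $A\not\equiv0$ be holomorphic in $S^\up$, with $|A(\mu)|\le\e^{C/|\mu|}$. There is a constant $C'$
such that, for all small $h>0$, $A$ has at most $C'/h$ zeros in $[h/2,h]$. Moreover, for every
$0<\eta\le\frac12$, one has $|A(\mu)|\ge\eta^{C'/h}$ on $[h/2,h]$ outside a set of measure at most
$\eta h$.
\end{lemma}

\section{Decay of resonances and lifetimes}

We begin by checking that $\tau$ is the lifetime of the state $\psi$ in the dynamical sense.

\begin{proposition}\label{P2}
As $\mu\to0^+$,
\[
\sup_{t\ge0}\big|\langle\psi,\e^{-itH}\psi\rangle-\e^{-itz^+(\mu)}\big|\to0 .
\]
\end{proposition}

\begin{pf}
By (\ref{res}) and (\ref{id1}), $\langle\phi,(H-z)^{-1}\phi\rangle=-1-1/g^\pm$ for $z\in\overline U$
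with $\pm\Im z>0$. If $\Gamma>0$, the spectral measure $\nu$ of $\phi$ thus has the density
$(2\pi i)^{-1}(1/g^--1/g^+)$ on $I=U\cap\R$. Deform $I$ into the lower half of $\partial U$, where this
function is $\Or(\mu)$ and $|\e^{-itz}|\le1$. The residue at $z^+$ gives, uniformly in $t\geq0$,
\[
\int_I\e^{-it\lambda}\dd\nu(\lambda)=\frac{\e^{-itz^+}}{\partial_zg^+(z^+,\mu)}+\Or(\mu)
=\frac{\e^{-itz^+}}a+\Or(\mu).
\]
If $\Gamma=0$, then $\nu$ has an atom of mass $1/\partial_zg^+=1/\partial_zg^-$ at $z^+$. The poles
cancel in the density, and the same formula holds. At $t=0$ it shows that
$\nu(\R\setminus I)=1-a^{-1}+\Or(\mu)$. The supremum in the proposition is therefore at most
$2(1-a^{-1})+2\|\psi-\phi\|+\Or(\mu)$. The first two terms are arbitrarily small for large $\Lambda$,
and $z^+$ does not depend on $\Lambda$.
\end{pf}

Since $\e^{i\mu y}\psi\to\psi$, the same law holds for $H_L-\mu x+V$, with $z^+$ shifted by $\mu^2/2$.
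We can now state the main result.

\begin{theorem}\label{T2}
Let $V$ be real, bounded and compactly supported, and let $\epsilon$ be a nondegenerate eigenvalue of
$H_L+V$ that is not a Landau level. There are an integer $n\geq0$ and a constant $C$ such that, with
$\Delta=|n+\frac12-\epsilon|$, the following holds.

\noindent(i) For all small $\mu>0$,
\[
\tau(\mu)\ge\exp\Big(\frac{\Delta^2}{\mu^2}-\frac C\mu\Big).
\]
(ii) For all small $h>0$, $\tau$ is finite on $[h/2,h]$ except at $C/h$ points at most. For every
$0<\eta\le\frac12$,
\[
\tau(\mu)\le\exp\Big(\frac{\Delta^2}{\mu^2}+\frac{C|\log\eta|}\mu\Big)
\]
for all $\mu\in[h/2,h]$ outside a set of measure at most $\eta h$.
\end{theorem}

\begin{pf}
Suppose that all the $A_n^\up$ vanish identically. By (\ref{width}), $z^+(\mu)$ is then real for all
small $\mu>0$, and by Lemma \ref{L2} it is an eigenvalue. This contradicts Theorem \ref{T1}. We may
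therefore define
\begin{equation}
\Delta=\min\{|\Delta_n|:\ A_n^\up\not\equiv0\}.
\label{Delta}
\end{equation}
By (\ref{herm}), $\sum_{n>N}|\alpha_n^\up|^2\le\e^{-2\Delta^2/\mu^2}$ for some fixed $N$ and all small
$\mu$. Applying (\ref{type}) to the finitely many other terms with $|\Delta_n|>\Delta$, we find
\begin{equation}
\Gamma(\mu)=\frac{2\pi}{a\mu}\,\e^{-\Delta^2/\mu^2}
\Big(\sum_{|\Delta_n|=\Delta}|A_n^\up(\mu)|^2+\gamma(\mu)\Big)(1+\Or(\mu)),
\label{main}
\end{equation}
where $\gamma\ge0$ is Gaussian small. Now (i) follows from (\ref{type}), and (ii) from Lemma \ref{L3}.
\end{pf}

Take $\eta=\exp(-h^{-1/2})$ on dyadic intervals. Then $\mu^2\log\tau(\mu)\to\Delta^2$ outside a set whose
measure in $(0,h)$ vanishes faster than any power of $h$.

By (\ref{Delta}), $\Delta$ is the distance to the nearest Landau level unless an amplitude vanishes for
all fields. The next theorem shows that such a cancellation is not generic. It also shows that the
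exceptional set is needed.

\begin{theorem}\label{T3}
Let $V$ and $\epsilon$ be as in Theorem \ref{T2}. There is a union $Q$ of four squares such that, for
every small real $\kappa\neq0$, the potential $V_\kappa=V+\kappa1_Q$ and its level $\epsilon_\kappa$ near
$\epsilon$ have the following properties.

\noindent(i) $\Delta$ is the distance to the nearest Landau level. This remains true for all real bounded
potentials, supported in a given disk, that are close enough to $V_\kappa$ in $L^2$.

\noindent(ii) Suppose that $V$ is even in $y$ and that $\epsilon$ is not midway between two adjacent Landau
levels. Then there is a sequence $\mu_i\to0^+$ with
\[
\liminf_{i\to\infty}\mu_i^2\log\tau(\mu_i)\ge\Delta'^2>\Delta^2,
\]
where $\Delta'$ is the distance from $\epsilon_\kappa$ to the second nearest Landau level.
\end{theorem}

\begin{pf}
The function $\psi$ is continuous and vanishes on no open set. Choose $x_0>r_0+2$ and $y_0>1$ with
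$\psi(\pm x_0,y_0)\neq0$, and let
\[
Q=\big\{(x,y):\ \big||x|-x_0+1\big|+\big||y|-y_0\big|\le1\big\}.
\]
The outer tips of these squares are $(\pm x_0,\pm y_0)$. For small $\kappa$ the level $\epsilon_\kappa$ is
nondegenerate. Its eigenvector is close to $\psi$ in $H^2_{\rm loc}$, so it does not vanish at
$(\pm x_0,y_0)$. Fix such a $\kappa\neq0$, enlarge $\Lambda$, and let the notation of section 4 refer to
$V_\kappa$.

Let $\mu\to0^+$ and let $\#$ be $P$ or $\up$. By (\ref{id1}), $f^\#=-V_\kappa G^\#f^\#$. Convergence in
$\mathcal B$ implies that $G^\#f^\#\to\phi$ uniformly on $\Lambda$. By Proposition \ref{P1}, $\Im k\to0$
in (\ref{amp}). The integral $I_n^\#$ is therefore dominated by neighborhoods of size $1/|k|$ of the two
tips with abscissa $x_*=\sigma_nx_0$. The integral of $\e^{k(x-iy)}$ over the infinite right-angled wedge
at $(x_*,\pm y_0)$ equals $k^{-2}\e^{k(x_*\mp iy_0)}$, and the integral of its modulus is of the same
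order. Hence
\begin{equation}
I_n^\#=-\frac{\kappa(-2k)^n}{k^2}\,\e^{kx_*-x_*^2/2}
\Big(\phi(x_*,y_0)\e^{-iky_0}+\phi(x_*,-y_0)\e^{iky_0}+{\rm o}(1)\Big).
\label{corner}
\end{equation}
Since $k$ is continuous in $\mu$ and unbounded, the bracket does not tend to zero. So
$A_n^\up\not\equiv0$ for every $n$.

Now replace $V_\kappa$ in $W$ by a nearby potential $V'$, keeping $\phi$ fixed. As $G^\up$ is bounded in
$\mathcal B$, the operator $WG^\up$ changes by $\Or(\|V'-V_\kappa\|_2)$, uniformly on $U\times S^\up$. So
$z^\up$, $f^\up$ and $\alpha_n^\up$ remain holomorphic in $S^\up$ and depend continuously on $V'$. In
particular $\alpha_n^\up\not\equiv0$ persists for the Landau levels adjacent to $\epsilon_\kappa$. For small
$\mu$, using the vector $\phi$ that belongs to $V'$ only multiplies $f^\up$ by a nonzero scalar, because
$f^\up$ spans $\ker(1+V'G^\up)$. This proves (i).

For (ii), the antiunitary map $(\Theta f)(x,y)=\overline{f(x,-y)}$ commutes with $H_L$, $H^0$ and $V_\kappa$,
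hence with $G^P$ at real $z$. Choose the phase so that $\Theta\phi=\phi$. Then $\Theta f^P=f^P$, and all the
$\alpha_n^P$ are real. The bracket in (\ref{corner}) equals $2\Re(\phi(x_*,y_0)\e^{-iky_0})+{\rm o}(1)$ and
changes sign infinitely often. So the amplitude $\alpha^P_j$ of the nearest Landau level vanishes along a
sequence $\mu_i\to0^+$. At these fields (\ref{width}), (\ref{type}) and (\ref{herm}) give
$\Gamma\le\exp(-\Delta'^2/\mu_i^2+C/\mu_i)$.
\end{pf}

We turn to radial potentials. Put $w=x+iy$, and let $H_s=\e^{-ixy/2}H_L\e^{ixy/2}$ be the Landau
Hamiltonian in the symmetric gauge, which commutes with rotations. The vector $\Psi_0=\e^{-ixy/2}\psi$ has
a definite angular momentum $\ell\in\mathbb Z$. For $p\geq1$ let $\Psi_p\in L^2$ be the unique solution with
angular momentum $\ell+p$ of
\begin{equation}
(H_s+V-\epsilon)\Psi_p=\frac w2\,\Psi_{p-1}.
\label{rec}
\end{equation}
It exists because $\epsilon$ is not in the spectrum in that sector. Commuting the resolvent with radial
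weights shows inductively that all moments of $|\Psi_p|^2$ are finite. Define
\begin{equation}
M_n=\sum_{p=0}^\infty\Delta_n^p\int\dd x\,\dd y\;(w-2)^n\,
\e^{\bar w+\Delta_nw/2-|w|^2/4}\;V\Psi_p .
\label{Mn}
\end{equation}
The following lemma is proved in appendix C.

\begin{lemma}\label{L4}
Let $V$ be radial. Then $z^++\mu^2/2=\epsilon+\epsilon_2\mu^2+\Or(\mu^3)$ with $\epsilon_2$ real, and the
series (\ref{Mn}) converges. For each $n$ there are numbers $a_{np}$ and $C$ such that, for all $N$ and all
small $\mu>0$,
\begin{equation}
\Big|\mu^{n+\ell}A_n^\up(\mu)-\sum_{p<N}a_{np}\mu^p\Big|\le C^{N+1}\sqrt{N!}\,\mu^N .
\label{gev}
\end{equation}
The first of them satisfies
\[
|a_{n0}|^2=\frac{a\,\Delta_n^{2(n+\ell)}\,\e^{-\Delta_n(1-2\epsilon_2)}}{2\pi^{3/2}2^nn!}\,|M_n|^2 .
\]
\end{lemma}

\begin{theorem}\label{T4}
In Theorem \ref{T2} let $V$ be radial. Then $\tau(\mu)$ is finite for all small $\mu>0$, and there are
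$\tau_0>0$ and an integer $q$ such that
\begin{equation}
\tau(\mu)=\tau_0\,\mu^{2q+1}\,\e^{\Delta^2/\mu^2}(1+\Or(\mu)).
\label{rad}
\end{equation}
If $j+\frac12$ is the unique nearest Landau level and $M_j\neq0$, then $\Delta=|\Delta_j|$ and
\begin{equation}
\tau(\mu)=\frac{\sqrt\pi\,2^jj!\;\e^{\Delta_j(1-2\epsilon_2)}}{|M_j|^2}\;
\mu\Big(\frac\mu\Delta\Big)^{2(j+\ell)}\e^{\Delta^2/\mu^2}(1+\Or(\mu)).
\label{rad2}
\end{equation}
This is always the case, with $j=0$, when $V\le0$ and $\epsilon$ is the bottom of the spectrum of $H_L+V$.
\end{theorem}

\begin{pf}
If all the $a_{np}$ vanish for a given $n$, the choice $N\approx c/\mu^2$ in (\ref{gev}) shows that
$A_n^\up$ is Gaussian small for $\mu>0$. By Lemma \ref{L3} it then vanishes identically. So every
$A_n^\up\not\equiv0$ equals a nonzero constant times an integer power of $\mu$ times $1+\Or(\mu)$. Inserting
this in (\ref{main}) gives (\ref{rad}), and the value of $|a_{j0}|$ gives (\ref{rad2}).

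In the last case $\Delta_0>0$, and the radial part of the ground state $\Psi_0$ can be taken positive. In the
sectors $\ell+p$, $p\ge1$, the energy $\epsilon$ lies below the spectrum, where the radial resolvent preserves
positivity. So all the $\Psi_p$ have positive radial parts. For $w=r\e^{i\theta}\neq0$ and any integer $l$,
\[
\int_0^{2\pi}\dd\theta\;\e^{il\theta}\,\e^{\bar w+\Delta_0w/2}
=2\pi\sum_{\substack{s,s'\geq0\\ s'-s=l}}\frac{(\Delta_0/2)^s\,r^{s+s'}}{s!\,s'!}>0 .
\]
Every term of $M_0$ is therefore negative.
\end{pf}

\section{Concluding remarks}

For $\ell=0$, the power of $\mu$ in (\ref{rad2}) is the one found in \cite{GM} for the point interaction.
The constant is more subtle for an extended impurity. The correction of order $\mu^p$ to the bound state
carries $p$ additional units of angular momentum, and each unit enhances the tunneling amplitude by a factor
of order $1/\mu$. All orders of perturbation theory thus enter the leading constant (\ref{Mn}).

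The length $2\pi\mu$ in Theorem \ref{T1} is the drift during one cyclotron period. It also appears in
\cite{DQ}, where the construction starts from two point sources at this distance whose outgoing waves cancel
in all Landau levels at once. Theorem \ref{T1} shows that no shorter impurity can bind a state in this way. It
also shows that the eigenvalues of \cite{DQ} disappear under any small change of the electric field.

Theorem \ref{T3}(ii) describes a partial cancellation, in one Landau level only, between the waves emitted by
two corners. It is reminiscent of the long-lived resonances reported in \cite{KKP} for a contact interaction,
but here it recurs at arbitrarily weak fields.

Some questions remain open. We do not know whether $\Delta$ is the distance to the nearest Landau level for
every $V$. Nor do we know whether, for a fixed nonradial $V$, a lifetime can be infinite along a sequence of
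fields tending to zero. Degenerate impurity levels are covered only by Theorem \ref{T1}, and potentials of
infinite range are not treated.

\appendix

\section*{Appendix A: Continuation of the resolvent}

The Hermite functions have the generating function
\[
\sum_nu_n(s)\frac{t^n}{\sqrt{n!}}=\pi^{-1/4}\exp\Big(-\frac{s^2}2+\sqrt2\,st-\frac{t^2}2\Big).
\]
Apply Cauchy's estimate on $|t|=\sqrt{n/10}$, using $n!\le n^n$ and $\sqrt2|st|\le|s|^2/10+n/2$. This gives
\[
|u_n(s)|\le6^n\exp\big(-\tfrac12\Re s^2+\tfrac1{10}|s|^2\big),
\]
which is also true for $n=0$. Since $\frac12\cos\frac{2\pi}5-\frac1{10}>\frac1{20}$, the bound (\ref{herm})
follows.

To prove Lemma \ref{L1}, put $\omega=n+\frac12-\mu k-z$ and write
\begin{equation}
\frac1\omega=\int_0^4\dd t\,\e^{-t\omega}+\frac{\e^{-4\omega}}\omega .
\label{split}
\end{equation}
For $t>0$ and real $\mu$, Mehler's formula and a Gaussian integration show that the positive form
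$\sum_n\int\dd k\,\e^{-t(n+1/2-\mu k)}|\hat f_n(k)|^2$ on $L^2(\Lambda)$ has the kernel
\[
K_t=\frac1{4\pi\sinh\frac t2}
\exp\Big(-\frac{(x-x')^2+Y^2}4\coth\frac t2+\frac i2(x+x')Y\Big),
\]
where $Y=y-y'-it\mu$. This kernel is entire in $\mu$. For $t\le4$ and bounded complex $\mu$ it is at most
$Ct^{-1}\exp(-[(x-x')^2+(y-y')^2]/2t)$ in modulus, so its norm in $\mathcal B$ is $\Or(t^{-1/2})$. For a
contour $\mathcal C$ in some $\Sigma_b$ on which $|\omega|\ge c$ for all $n$, define
\begin{equation}
G_{\mathcal C}(z,\mu)=\int_0^4\dd t\,\e^{tz}K_t
+\sum_n\int_{\mathcal C}\dd k\,\frac{\e^{-4\omega}}\omega N_n(k).
\label{GC}
\end{equation}
The first term is entire in $(z,\mu)$. The second converges in $\mathcal B$ by (\ref{herm}), because
$36\,\e^{-4}<1$. For $\mu\ge0$ and $\Im z\neq0$, (\ref{split}) and Fubini's theorem give
$G_\R=\chi(H^0-z)^{-1}\chi$.

(i) For $G^+$ take the contour $k=s+i(b+|s|/2)$, $s\in\R$. If $|\Im\mu|<\frac12\Re\mu$, then on it
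$-\Im\omega\ge b\Re\mu+\Im z$, which is positive for large $b$. By Cauchy's theorem, (\ref{GC}) is independent
of such $b$, and it equals $G_\R$ for $\mu>0$ and $\Im z>0$. The conjugate contour defines $G^-$. For $\mu>0$
the poles $k_n$ lie between the two contours and have residues $-N_n(k_n)/\mu$. This proves (\ref{jump}).

(ii) Let $U$ have radius $\frac12\sin\frac\pi{20}\,\min_n|\Delta_n|$. For $\mu\in S^\up$ take the line
$\e^{i\theta}\R$, with
\[
|\theta|\le\frac\pi5,\qquad\frac\pi{20}<\theta+\arg\mu<\frac{19\pi}{20}.
\]
These conditions define a nonempty interval of $\theta$. On all such lines
$|\omega|\ge\frac12|\Delta_n|\sin\frac\pi{20}$ for $z\in U$. So (\ref{GC}) does not depend on $\theta$ and
defines a holomorphic function $G^\up$. The conjugate lines define $G^\dn$.

Replacing $\mu$ by $0$ changes $\e^{-4\omega}/\omega$ by at most $C\e^{-4n}|\mu k|\e^{4|\mu k|}$. After this
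replacement the line can be rotated back to $\R$. Hence $G^{\up,\dn}=G(z)+\Or(\mu)$.

For $\mu>0$ the line used for $G^\up$ passes above the poles with $\Delta_n>0$ and below the others. This gives
(\ref{jump2}). In the same way, $G^\up-G^\dn=\pm\frac{2\pi i}\mu\sum_n\sigma_nN_n(k_n)$ on the two components of
$S^\up\cap S^\dn$. There $k_n\in\Sigma_0$ and $|k_n|\ge c(n+1)/|\mu|$. By (\ref{herm}), the sum
$\sum_n\|N_n(k_n)\|$ is Gaussian small.

\section*{Appendix B: Proof of Lemma \ref{L3}}

The function $F(s)=A(i/s)$ is holomorphic for $|s|>1/\mu_0$, $|\arg s|<5\pi/8$, and $|F(s)|\le\e^{C|s|}$. Fix
real numbers $s_1>s_0>1/\mu_0$ with $F(s_1)\neq0$. Choose $K$ so large that
\[
K\big|\cos\tfrac{9\pi}{16}\big|\ge C,\qquad|F(s_1)|\e^{Ks_1}>\e^{(C+K)s_0}.
\]
For $1/h>s_1$, apply the maximum principle to $F(s)\e^{Ks}$ on the region $s_0\le|s|\le1/h$,
$|\arg s|\le9\pi/16$. Its modulus is at most $1$ on the straight sides and at most $\e^{(C+K)s_0}$ on the inner
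arc. So the maximum is attained on the outer arc, and that arc contains a point where $|F|\ge\e^{-K/h}$.

Consider $\Phi(\zeta)=F(\zeta/h)$ on the fixed simply connected domain
\[
\Omega=\{\tfrac12<|\zeta|<3,\ |\arg\zeta|<5\pi/8\}.
\]
There $|\Phi|\le\e^{3C/h}$, and $|\Phi(\zeta_h)|\ge\e^{-K/h}$ at some point $\zeta_h$ of the arc $|\zeta|=1$,
$|\arg\zeta|\le9\pi/16$. Fix a domain $\Omega'$, relatively compact in $\Omega$, that contains this arc and the
segment $[i,2i]$.

Let $N$ be the number of zeros of $\Phi$ in $\Omega'$. Map $\Omega$ onto the unit disk and divide by the Blaschke
factors of these zeros. This gives $\e^{-K/h}\le\e^{3C/h}\vartheta^N$, with $\vartheta<1$ depending only on
$\Omega$ and $\Omega'$. Thus $N\le C'/h$.

Write $\Phi=P\Phi_1$, where $P$ is the monic polynomial with these $N$ zeros. We have $|P|\ge c^N$ near
$\partial\Omega$ and $|P|\le6^N$ in $\Omega$. So $|\Phi_1|\le\e^{C_1/h}$ in $\Omega$ and
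$|\Phi_1(\zeta_h)|\ge\e^{-C_1/h}$. The function $C_1/h-\log|\Phi_1|$ is nonnegative and harmonic in $\Omega'$.
Harnack's inequality gives $|\Phi_1|\ge\e^{-C_2/h}$ on $[i,2i]$.

By Cartan's lemma \cite{Le}, $|P|\ge(\eta/4\e)^N$ outside disks whose diameters add up to at most $\eta$. The map
$\mu=ih/\zeta$ sends $[i,2i]$ onto $[h/2,h]$, with $|\dd\mu|\le h|\dd\zeta|$. Since $\eta\le\frac12$, the lemma
follows after increasing $C'$.

\section*{Appendix C: Proof of Lemma \ref{L4}}

We use the Ramis--Sibuya theorem \cite{Ba} in the following form. Let two open sectors cover a punctured disk
around $0$. Let $F^\up$ and $F^\dn$ be bounded holomorphic functions on them, with values in a Banach space, whose
difference is Gaussian small on the overlap. Then there is one series $\sum_pF_p\mu^p$ such that, on smaller
sectors and for all $N$,
\begin{equation}
\Big\|F^{\up,\dn}(\mu)-\sum_{p<N}F_p\mu^p\Big\|\le C^{N+1}\sqrt{N!}\,|\mu|^N .
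\label{RS}
\end{equation}
Let $\mathcal U$ be multiplication by $\e^{-ixy/2-i\mu y}$. By Lemma \ref{L1} and section 4, the theorem applies to
\[
\mathcal G(z,\mu)=\mathcal U\,G^{\up,\dn}(z-\tfrac12\mu^2,\mu)\,\mathcal U^{-1},\qquad
\epsilon(\mu)=z^{\up,\dn}+\tfrac12\mu^2,\qquad\xi=\mathcal Uf^{\up,\dn}.
\]
Here $\mathcal G$ takes values in the bounded holomorphic functions of $z$ on a smaller disk.

\medskip
\noindent{\it Angular momentum content of $\xi$.}
For $\Im z>0$ and $\mu>0$, $\mathcal G$ differs from $\chi(H_s-\mu x-z)^{-1}\chi$ by a Gaussian small term. The
resolvent $R_z=(H_s-z)^{-1}$ preserves polynomial decay, so the resolvent equation can be iterated to any order.
The coefficients of $\mathcal G$ are therefore
\[
\mathcal G_p(z)=\chi R_z(xR_z)^p\chi ,
\]
first for $\Im z>0$, and then in the whole disk by analyticity.

Call a series of operators graded if its coefficient of order $p$ changes the angular momentum by at most $p$.
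Since $x=(w+\bar w)/2$ and $iy=(w-\bar w)/2$, the series of $\mathcal G$ and $\e^{\pm i\mu y}$ are graded. This
property is preserved by products, by inversion, and by the substitution $z=\epsilon(\mu)$. By the definition of
$f[X]$, the series of $\xi$ is a graded series applied to $\chi\Psi_0$. Let $\xi^{(p)}$, $p\in\mathbb Z$, be the
component of $\xi$ with angular momentum $\ell+p$. Its series starts at order $|p|$ or later, so (\ref{RS}) gives
\begin{equation}
\|\xi^{(p)}\|\le C^{p+1}\sqrt{p!}\,|\mu|^p,\qquad\mu^{-p}\xi^{(p)}\to b_p\qquad(p\ge0),
\label{comp}
\end{equation}
for certain vectors $b_p$, with $b_0=-\sqrt a\,V\Psi_0$.

Now expand the equation $(1+V\mathcal G(\epsilon(\mu),\mu))\xi=0$. At first order, the scalar product with
$\chi\Psi_0$ shows that the linear coefficient of $\epsilon(\mu)$ is $-\langle\Psi_0,x\Psi_0\rangle=0$. With
Proposition \ref{P1} this gives the expansion of $z^+$, and $\epsilon_2$ is real because $z^P$ is. At order $p$,
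the component with angular momentum $\ell+p$ reads
\[
b_p=-V\Phi_p,\qquad\Phi_p=\sum_{i=0}^pR_\epsilon\Big(\frac w2R_\epsilon\Big)^ib_{p-i}.
\]
Since $\Phi_p=R_\epsilon(b_p+\frac w2\Phi_{p-1})$, the $\Phi_p$ solve (\ref{rec}), with $\Phi_0=\sqrt a\,\Psi_0$.
Hence
\begin{equation}
b_p=-\sqrt a\,V\Psi_p .
\label{bp}
\end{equation}

\medskip
\noindent{\it The amplitudes.}
In (\ref{amp}) we have $I_n=\int_\Lambda\mathcal E(w,\bar w)\,\xi$, where
\[
\mathcal E(w,\bar w)=\exp\Big(k\bar w-\frac{\bar w^2+w\bar w}4+\frac{\mu(w-\bar w)}2\Big)
H_n\Big(\frac{w+\bar w}2-k\Big)
\]
is entire in the two variables $w$ and $\bar w$. A monomial $w^s\bar w^{s'}$ contributes to the integral against
$\xi^{(p)}$ only if $s'-s=\ell+p$. With $\mathcal E_1(w,\bar w)=k^{-n}\mathcal E(kw,\bar w/k)$ we therefore have
\begin{equation}
I_n=k^{n+\ell}\sum_{p\in\mathbb Z}k^p\int_\Lambda\mathcal E_1\,\xi^{(p)} .
\label{sum}
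\end{equation}
As $\mu\to0$ we have $\mu k\to\Delta_n$, and uniformly on $\Lambda$
\[
\mathcal E_1\to(w-2)^n\,\e^{\bar w+\Delta_nw/2-|w|^2/4}.
\]

The terms with $p<0$ in the sum add up to $\Or(\mu)$. For $p\geq1$, the same homogeneity allows us to replace
$\mathcal E_1(w,\bar w)$ by $\rho^{-\ell-p}\mathcal E_1(w/\rho,\rho\bar w)$. For $\rho\ge1$ this is bounded on
$\Lambda$ by $C\rho^{-p}\exp(C\rho+C\rho^2|\mu|^2)$. Take $\rho=K\sqrt p$. By (\ref{comp}), the term of index $p$
is at most
\[
C\,(C/K)^p\exp\big(CK\sqrt p+CK^2|\mu|^2p\big).
\]
For $K$ large these bounds are summable, uniformly for small $\mu$. Dominated convergence and (\ref{bp}) show that
(\ref{Mn}) converges and that, in both sectors,
\[
k^{-n-\ell}I_n\to-\sqrt a\,M_n .
\]

Finally $k=\Delta_n/\mu+(\frac12-\epsilon_2)\mu+\Or(\mu^2)$, so
\[
k^2=\frac{\Delta_n^2}{\mu^2}+\Delta_n(1-2\epsilon_2)+\Or(\mu).
\]
Thus the functions $\mu^{n+\ell}A_n^{\up,\dn}$ are bounded in two smaller sectors that still cover a punctured
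disk. They tend to a limit $a_{n0}$ with the stated modulus. Their difference is Gaussian small, because
$z^\up-z^\dn$ and $f^\up-f^\dn$ are, and by (\ref{amp}) $A_n$ is Lipschitz in $(z,f)$ with constant
$\e^{C/|\mu|}$ when $z-\epsilon=\Or(\mu)$. A second application of (\ref{RS}) gives (\ref{gev}).

\end{document}
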